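\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\scri}{\mathscr I}
\newcommand{\cut}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\Mt}{\widetilde M}
\newcommand{\gt}{\tilde g}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\e}{\varepsilon}
\newcommand{\rem}{\medskip\noindent\emph{Remark.} }

\title{CMC hypersurfaces ending on prescribed cuts\\ of null infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Plateau problem at null infinity for CMC (constant mean curvature)
hypersurfaces. In an asymptotically simple spacetime obeying the strong energy
condition, every smooth cut of future null infinity is spanned by exactly one
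acausal spacelike hypersurface with a given constant mean curvature $c>0$. These
hypersurfaces are complete and regular up to null infinity, and they fill out the
spacetime as the cut varies. No symmetry, smallness, or uniform control of the
interior geometry is assumed. The proof adapts the barriers in the support sense
used by Galloway and Ling for closed universes, with distance now measured from the
past light cone of the cut. For large $c$, existence, uniqueness and regularity
persist in the presence of black holes, provided this cone closes up.
\end{abstract}

\tableofcontents

\section{Introduction}

Gravitational radiation is measured at future null infinity $\scri$. The initial
surfaces best suited to its study are the hyperboloidal ones, which reach $\scri$
while remaining spacelike \cite{Fr}. Much of their theory assumes constant mean
curvature. This is the setting in which hyperboloidal data are produced by the
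conformal method \cite{ACF}, and it is the gauge of the evolution scheme in
\cite{MR}. One would therefore like to know whether the assumption restricts the
spacetime. (See \cite{DH} for the same issue in closed universes, and
\cite{B84,CW} for maximal slices reaching spacelike infinity.)

\begin{ques}\label{q}
Let $(M,g)$ be an asymptotically simple spacetime obeying the strong energy
condition, $\Ric(X,X)\ge0$ for timelike $X$. Given a cut of $\scri$ and a constant
$c>0$, is there a complete spacelike hypersurface of mean curvature $c$ ending on
the cut? Is it unique, and do such hypersurfaces foliate $M$?
\end{ques}

In Minkowski space the answer is yes, by work of Treibergs \cite{Tr}, later
extended to very rough boundary data in \cite{CT,BSS}. For curved spacetimes,
Goddard \cite{Go} suggested in 1977 that those containing a complete CMC
hypersurface might form only a small part of the asymptotically simple class. To our
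knowledge, the most general existence result is that of Andersson and Iriondo
\cite{AI}. They construct complete CMC hypersurfaces reaching $\scri$ in a class of
asymptotically Schwarzschild spacetimes which satisfy an additional interior
condition. In the Schwarzschild spacetime itself, Tam \cite{Tam} treated arbitrary
smooth cuts in a neighborhood of $\scri$, and the boundary behavior was studied in
\cite{LST}. CMC slices of the Kerr spacetime were found numerically in \cite{SMA}.

The main difficulty is to keep approximate solutions from escaping to the future in
the interior, about which asymptotic flatness says nothing. Galloway and Ling faced
the same difficulty in closed universes and proved the following.

\begin{thm}[\cite{GL}]\label{thm:GL}
A future timelike geodesically complete spacetime which obeys the strong energy
condition and has a compact spacelike Cauchy surface with $H\ge0$ has a CMC Cauchy
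surface.
\end{thm}

Their idea is that the set of points at Lorentzian distance $\tau$ from a Cauchy
surface, although not smooth, has mean curvature at most $n/\tau$ in the support
sense, and that this is enough for it to act as a barrier. In this article we apply
the idea to the distance from the past light cone of a cut, and answer
Question~\ref{q}. We say that $\Sigma\subset M$ \emph{spans} a cut $\cut$ if
$\Sigma$ is a smooth acausal spacelike hypersurface without boundary whose closure
in $\Mt=M\cup\scri$ is compact and equals $\Sigma\cup\cut$. The other terms are
defined in Section~\ref{sec:prelim}. In particular, our definition of asymptotic
simplicity includes global hyperbolicity of $\Mt$.

\begin{thm}\label{thm:main}
Let $(M,g)$ be an asymptotically simple spacetime of dimension $n+1\ge3$ obeying
the strong energy condition, and let $c>0$.
\begin{enumerate}
\item[(i)] Every cut $\cut$ of $\scri$ is spanned by exactly one hypersurface
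$\Sigma$ with constant mean curvature $c$.
\item[(ii)] For every $\beta\in(0,1)$, $\Sigma\cup\cut$ is a $C^{n,\beta}$
hypersurface with boundary in $\Mt$, spacelike up to $\cut$. The induced metric on
$\Sigma$ is complete, and its sectional curvatures tend to $-c^2/n^2$ at infinity.
\item[(iii)] Let $\cut_s$, $s\in\R$, be the level sets of a smooth function on
$\scri$ which maps each generator onto $\R$ by an increasing diffeomorphism. Then
the corresponding hypersurfaces $\Sigma_s$ are the level sets of a continuous time
function on $M$.
\end{enumerate}
\end{thm}

The light cone of the cut takes over the role of the expanding Cauchy surface in
Theorem~\ref{thm:GL}. Timelike completeness need not be assumed, because what the
barrier requires follows from the behavior of null geodesics. In place of the mean
curvature flow used in \cite{GL}, we solve a sequence of Dirichlet problems with the
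help of Bartnik's gradient estimates \cite{B84,B88}. In spacetimes of constant
curvature, level sets of the cosmological time \cite{AGH2} were used as barriers
earlier, in \cite{ABBZ}.

Section~\ref{sec:prelim} collects definitions and the gradient estimates.
Section~\ref{sec:exist} proves a general existence theorem which makes no reference
to a conformal boundary. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}, and Section~\ref{sec:bh} treats black holes.

\section{Spacetime and mean curvature preliminaries}\label{sec:prelim}

Spacetimes are smooth, connected, time-oriented and of dimension $n+1\ge3$. We use
standard causal theory as in \cite{BEE,ON}, and $d$ denotes the Lorentzian distance.
A spacelike hypersurface has future unit normal $\nu$, second fundamental form $A$,
and mean curvature $H=\operatorname{div}\nu$. If two such hypersurfaces touch at a
point, the one lying to the future has mean curvature at least that of the other
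there.

By \cite{BS1,BS2}, a globally hyperbolic spacetime has a smooth spacelike Cauchy
surface, and any such surface $W$ is the zero set of a \emph{Cauchy temporal
function} $t$. This is a smooth function with past timelike gradient whose level
sets are Cauchy surfaces and whose gradient lines split the spacetime as
$\R\times W$.

If $\Omega$ is an open future set in a globally hyperbolic spacetime $M$, then
$\Omega$ is itself globally hyperbolic, and
\begin{equation}\label{eq:closed}
\begin{gathered}
\text{Cauchy surfaces of $\Omega$ are closed in $M$, and}\\
\text{Cauchy temporal functions on $\Omega$ tend to $-\infty$ at $\partial\Omega$.}
\end{gathered}
\end{equation}
Indeed, a future inextendible timelike curve from $z\in\partial\Omega$ meets any
given Cauchy surface of $\Omega$ at some point $z'$, and $I^-(z')$ is a neighborhood
of $z$.

A \emph{future completion} of $(M,g)$ is a manifold $\Mt=M\cup\scri$ with boundary
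$\scri$, with a smooth Lorentzian metric $\gt$ and a smooth function $x$, such that:
\begin{itemize}
\item $x>0$ and $\gt=x^2g$ on $M$, while $x=0$ and $dx\ne0$ on $\scri$;
\item $\scri$ is a null hypersurface lying to the future of $M$, and
$\scri\cong\R\times Y$ with $Y$ compact and the lines $\R\times\{y\}$ as generators;
\item $\Mt$ is globally hyperbolic (cf.\ \cite{CDGH}), by which we mean that it is
strongly causal and $J^+(\cK)\cap J^-(\cK')$ is compact for all compact
$\cK,\cK'\subset\Mt$.
\end{itemize}
It follows that $M$ is globally hyperbolic, that the causal relation of $\Mt$ is
closed, and that future causal curves starting on $\scri$ run along generators. A
\emph{cut} is the graph in $\scri$ of a smooth function on $Y$.

Following Penrose \cite{Pe1}, we call $(M,g)$ \emph{asymptotically simple} if it has
a future completion with $Y$ connected, and every null geodesic has a future
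endpoint on $\scri$ and a past endpoint on a smooth past conformal boundary. The
past boundary is used only through two immediate consequences: null geodesics are
past complete, and arbitrarily long timelike curves end at each point of $M$.

The next lemma is due to Bartnik \cite{B84,B88}. We include the short proof of the
version needed here.

\begin{lem}\label{lem:grad}
Let $\cK\subset M$ be compact, $e_0$ a future unit timelike vector field, and $F$ a
smooth function on $M$. Let $\Sigma$ be a spacelike hypersurface with $H=F$, and put
$v=-\langle\nu,e_0\rangle$. Let $\phi$ be a smooth function with timelike gradient
on $\cK$.
\begin{enumerate}
\item[(a)] If $\Sigma\cap\{\phi\ge0\}$ is a compact subset of
$\cK\setminus\partial\Sigma$, then $\phi^mv\le C$ on this set.
\item[(b)] If $\Sigma\subset\cK$ is compact and its boundary is a given smooth
submanifold $\Gamma$ of $\{\phi=0\}$, then $v\le C$.
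\end{enumerate}
Here $m$ and $C$ depend only on $\Gamma$, on bounds for $g,e_0,\phi$ on $\cK$, and
on $\|F\|_{C^1(\cK)}$.
\end{lem}

\begin{proof}
In a fixed frame, $\nu$ and all unit tangent vectors of $\Sigma$ have components
$O(v)$. Differentiating $v$ and using the Codazzi equation gives
(cf.\ \cite[\S2]{B84})
\begin{equation}\label{eq:v}
\nabla v=-A(e_0^\top,\cdot)+O(v^2),\qquad \Delta v\ge v|A|^2-C(v^3+v^2|A|),
\end{equation}
where $|e_0^\top|^2=v^2-1$. If $\lambda$ is the largest modulus of a principal
curvature, then $|A|^2\ge(1+\frac1n)\lambda^2-H^2$ and
$|\nabla\log v|\le\lambda+Cv$. Hence
\[
\Delta\log v\ge\tfrac1{2n}|\nabla\log v|^2-Cv^2 .
\]
Also $|\Delta\phi|\le Cv^2$, and $|\nabla\phi|^2\ge v^2/C$ once $v$ exceeds some
constant $v_0$. So at an interior maximum of $\log v+f(\phi)$ where $v>v_0$,
\begin{equation}\label{eq:max}
\tfrac1{2n}f'^2+f''\le C(1+|f'|).
\end{equation}
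For $f=m\log\phi$ with $m$ large, \eqref{eq:max} fails. This proves (a).

For (b) we may take $e_0$ parallel to the gradient of $\phi$. For
$f=\pm\kappa\phi$ with $\kappa$ large, \eqref{eq:max} fails again, so we are done if
either function $\log v\pm\kappa\phi$ attains its maximum in the interior. Otherwise
both attain it at a point where $v|_\Gamma$ is largest. There the inward unit
conormal $\mu$ satisfies $\mu(\log v)+\kappa|\nabla\phi|\le0$, and $e_0^\top$ is
parallel to $\mu$. The trace of $A$ along $\Gamma$ is, up to sign, the product of
$\nu$ with the mean curvature vector of $\Gamma$. Thus
$A(\mu,\mu)=H-\operatorname{tr}_\Gamma A=O(v)$, and \eqref{eq:v} gives
$\kappa|\nabla\phi|\le Cv$. For large $\kappa$ this forces $v\le v_0$ at that point.
\end{proof}

Where $v$ is bounded, the equation $H=F$ for a graph is uniformly elliptic. Bounds
on all higher derivatives then follow from \cite[Chs.\ 6 and 13]{GT}, in case (b) up
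to the boundary.

\section{CMC Cauchy surfaces to the future of a horizon}\label{sec:exist}

In this section $(M,g)$ is globally hyperbolic and obeys the strong energy
condition. A nonempty open future set $\Omega$, with boundary $N$, is a
\emph{regular domain} if
\begin{enumerate}
\item[(R1)] $J^-(q)\cap\Ob$ is compact for every $q\in M$;
\item[(R2)] from each point of $N$ there issues a future inextendible null geodesic
contained in $N$, which we call a generator.
\end{enumerate}
The regular domains of Minkowski space studied in \cite{BSS} are examples. By (R1),
every past inextendible causal curve leaves $\Ob$. By (R2),
\begin{equation}\label{eq:notouch}
\text{a spacelike hypersurface $\Sigma\subset\Ob$ without boundary is disjoint from $N$,}
\end{equation}
since a generator issuing from a common point would enter
$I^+(\Sigma)\subset\Omega$.

Put $\tau=d(N,\cdot)$. By (R1), $\tau$ is finite and continuous, it is positive
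exactly on $\Omega$, and there it is realized by a timelike geodesic from $N$. We
have $\tau(q)\ge\tau(p)+d(p,q)$ for $p\in\Ob$ and $q\in J^+(p)$. Define
\[
T_0=T_0(\Omega)=\inf_\gamma\,\sup_\gamma\tau ,
\]
where $\gamma$ ranges over the future inextendible causal curves in $\Omega$.

\begin{thm}\label{thm:domain}
Let $\Omega$ be a regular domain and let $c>n/T_0$ (so any $c>0$ if $T_0=\infty$).
Then $\Omega$ has a smooth spacelike Cauchy surface with constant mean curvature $c$.
\end{thm}

We begin with the barriers. Part (a) below is the argument of \cite[Prop.\ 4]{GL}.

\begin{prop}\label{prop:barrier}
Let $\Omega$ be a regular domain, $\Sigma$ a smooth spacelike hypersurface, and $S$
a spacelike Cauchy surface of $\Omega$ with constant mean curvature $c>0$.
\begin{enumerate}
\item[(a)] If $\tau|_\Sigma$ has a positive interior maximum at $q$, then
$H_\Sigma(q)\le n/\tau(q)$.
\item[(b)] If $d(S,\cdot)|_\Sigma$ has a positive interior maximum at $q$, then
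$H_\Sigma(q)<c$.
\item[(c)] $\tau\le n/c$ on $S$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\gamma$ be a unit speed geodesic from $N$ to $q$ of length $\tau(q)$, and
let $p=\gamma(\e)$. The function $\e+d(p,\cdot)$ is smooth near $q$, is at most
$\tau$ there, and equals $\tau$ at $q$. By the Raychaudhuri equation, its level set
through $q$ has mean curvature at most $n/(\tau(q)-\e)$ at $q$. (Thus the level sets
of $\tau$ have $H\le n/\tau$ in the support sense of \cite{AGH1}.) Since $\Sigma$
touches this level set from the past, letting $\e\to0$ proves the claim.

(b) By (R1) and \eqref{eq:closed} there is a geodesic $\gamma\colon[0,\rho]\to M$
realizing $\rho=d(S,q)$. It maximizes length between $S$ and $\Sigma$, so it is
normal to both. Apply the second variation formula to the fields $\varphi E_i$,
where $E_1,\dots,E_n$ is a parallel orthonormal frame normal to $\gamma$ and
$\varphi$ is affine with $\varphi(\rho)=1$. Summing over $i$ and using the energy
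condition,
\begin{equation}\label{eq:second}
H_\Sigma(q)\le c\,\varphi(0)^2+\frac n\rho\,(1-\varphi(0))^2 .
\end{equation}
For $\varphi(0)=n/(n+c\rho)$ the right side is $cn/(n+c\rho)<c$.

(c) This is Hawking's argument. For $p\in\Omega\cap I^-(S)$, the function
$d(p,\cdot)$ attains a maximum $\rho$ on $S$. The same second variation, with
$\varphi(0)=0$, gives $c\le n/\rho$. Hence timelike curves in $\Omega$ ending on $S$
have length at most $n/c$.
\end{proof}

\begin{prop}\label{prop:dirichlet}
Let $c>n/T_0$. There is a spacelike Cauchy surface $W$ of $\Omega$ on which
$\tau<n/c$. For each compact domain $W'\subset W$ with smooth boundary $\Gamma$,
there is a compact spacelike hypersurface $\Sigma'\subset\Omega\cap\{\tau\le n/c\}$,
with boundary $\Gamma$ and $H=c$, such that $\Sigma'\cup(W\setminus W')$ is a Cauchy
surface of $\Omega$.
\end{prop}

\begin{proof}
Along any inextendible causal curve in $\Omega$, the function $\tau$ increases from
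$0$ to beyond $n/c$. So we may take for $W$ any spacelike Cauchy surface of the
globally hyperbolic open set $\{0<\tau<n/c\}$. Write $\Omega=\R\times W$ using a
Cauchy temporal function $t$ vanishing on $W$.

Consider spacelike graphs $t=f(y)$ over $W'$ with $f|_\Gamma=0$. Extended by zero,
such a graph is a Cauchy surface of $\Omega$. Indeed, future causal curves can cross
it only from $\{t<f\}$ to $\{t>f\}$, and inextendible ones must cross it because $f$
is bounded.

We claim that all these graphs satisfy $f>-L$ for a single constant $L$. If not,
there are points $p_j$ on such graphs with $t(p_j)\to-\infty$. They lie in the
compact set $J^-(W')\cap\Ob$, so we may assume $p_j\to p\in N$. The generator from
$p$ leaves this compact set, so it contains a point $r\notin J^-(W')$. By
\eqref{eq:closed}, a point $r'\in I^+(r)$ close to $r$ has $t(r')<0$ and
$r'\notin J^-(W')$. The $t$-line from $r'$ therefore meets $W\setminus W'$. Since
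$r'\in I^+(p_j)$ for large $j$, this contradicts the achronality of the extended
graphs, and the claim follows.

Since $T_0>n/c$, we can increase $L$ so that $\tau>n/c$ on $\{L\}\times W'$. Choose
$\delta>0$ with $\tau<n/c$ on $\{\delta\}\times W'$. Put $F(t,y)=H_W(y)+bt$, with
$b$ so large that $F$ has past timelike gradient on $\cK=[-L,L]\times W'$ and
$F\ge c$ on $[\delta,L]\times W'$. For $s\in[0,1]$ we seek spacelike graphs in $\cK$
solving
\begin{equation}\label{eq:cont}
H=sF+(1-s)c,\qquad f|_\Gamma=0 .
\end{equation}
Any solution has $\tau\le n/c$. Otherwise $\tau$ would have an interior maximum at a
point with $t>\delta$, where $H\ge c>n/\tau$, contrary to
Proposition~\ref{prop:barrier}(a). Consequently every solution has $|f|<L$.

For $s=1$, $f=0$ is a solution. On normal variations, the linearization of
\eqref{eq:cont} at a solution is
\[
\Delta-\big(|A|^2+\Ric(\nu,\nu)+s\,dF(\nu)\big).
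\]
The expression in parentheses is positive, so this operator is invertible under
Dirichlet conditions. The set of $s$ for which a solution exists is thus open. It is
closed by Lemma~\ref{lem:grad}(b) and elliptic estimates. We take for $\Sigma'$ a
solution with $s=0$.
\end{proof}

The following compactness statement will be used twice.

\begin{prop}\label{prop:limit}
Let $\Omega$ and $\Omega_*$ be regular domains, and let $c>n/T_0(\Omega)$. Let
$\Sigma_k\subset\Omega_*$ be achronal spacelike hypersurfaces with $H=c$, closed in
$M$, whose boundaries (if any) leave every compact subset of $M$. Suppose that
\begin{enumerate}
\item[(1)] all limit points of sequences $p_k\in\Sigma_k$ lie in $\Ob$;
\item[(2)] each compact timelike arc from $M\setminus\Ob$ to $\{\tau>n/c\}$ meets
$\Sigma_k$ for all large $k$.
\end{enumerate}
Then a subsequence converges, smoothly on compact sets, to a spacelike Cauchy
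surface of $\Omega$ with $H=c$.
\end{prop}

\begin{proof}
Given $p\in M$, choose $q\in I^+(p)$ and a Cauchy temporal function $t'$ on
$I^-(q)$, and put $\phi=t'(p)+1-t'$. By the time dual of \eqref{eq:closed}, the set
$\{\phi\ge0\}$ is closed in $M$. So $\cK=\{\phi\ge0\}\cap\overline{\Omega_*}$ is
compact by (R1). For large $k$, Lemma~\ref{lem:grad}(a) now bounds $v$ on $\Sigma_k$
near $p$, independently of $k$. Being achronal, $\Sigma_k$ is a single graph in a
small coordinate cylinder about $p$ whenever it passes close to $p$. By elliptic
estimates, a subsequence converges smoothly to a closed achronal spacelike
hypersurface $\Sigma$ without boundary, possibly empty, with $H=c$.

By (1) and \eqref{eq:notouch}, $\Sigma\subset\Omega$. An inextendible timelike curve
in $\Omega$ reaches $\{\tau>n/c\}$. It also has a past endpoint on $N$, through
which it can be prolonged into $M\setminus\Ob$. By (2) it meets $\Sigma$. Thus
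$\Sigma$ is a Cauchy surface of $\Omega$, and it is acausal by
\cite[Lem.\ 14.42]{ON}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Exhaust $W$ by compact domains $W_k$, and let $\Sigma_k$ be given by
Proposition~\ref{prop:dirichlet}. By \eqref{eq:closed}, the closures of the sets
$W\setminus W_k$ leave every compact subset of $M$. An arc as in (2) meets the
Cauchy surface $\Sigma_k\cup(W\setminus W_k)$, on which $\tau\le n/c$, so it meets
$\Sigma_k$ for large $k$. Apply Proposition~\ref{prop:limit} with $\Omega_*=\Omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section $(M,g)$ obeys the strong energy condition and has a future
completion. Asymptotic simplicity is assumed only where stated. For a cut $\cut$ put
\[
\Omega=M\setminus J^-(\cut),
\]
an open future set, and let $N$ be its boundary in $M$. We say that $\cut$ is
\emph{closed off} if $N\cup\cut$ is compact.

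\subsection{The region above a cut}

Choose coordinates $(u,y)$ on $\scri$, with $y\in Y$ constant and $u$ increasing
along generators, and with $\cut=\{u=0\}$. Extend $u$ and $y$ to be constant along
the null geodesics which meet the cuts $u=\text{const}$ orthogonally and are
transverse to $\scri$. Then $(u,x,y)$ are coordinates on a set
$U=\{|u|\le u_0,\ 0\le x\le x_0\}$, and the level sets of $u$ are null. After
multiplying $x$ by a positive function, the inverse $G$ of $\gt$ satisfies
\begin{equation}\label{eq:G}
G^{uu}=G^{uy}=0,\qquad G^{ux}=1+O(x),\qquad G^{xx},\,G^{xy}=O(x).
\end{equation}
We shrink $u_0$ and $x_0$ when convenient. For small $x_0$,
\begin{equation}\label{eq:U}
\Omega\cap U=\{u>0,\ x>0\}.
\end{equation}
To see this, note that points with $u\le0$ reach $\cut$ along an $x$-line followed
by a generator of $\scri$. On the other hand, \eqref{eq:G} shows that $u$ and
$-xe^{-Cu}$ are nondecreasing along future causal curves in $U$ if $C$ is large. A
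curve starting at $u>0$ and small $x$ can therefore leave $U$ only through the face
$u=u_0$, close to $\scri$. That part of the face misses the closed set $J^-(\cut)$.

In the same way, points of $\scri$ below $\cut$ have neighborhoods inside
$J^-(\cut)$, and points above $\cut$ have neighborhoods disjoint from it.

\begin{lem}\label{lem:cut}
Property (R2) holds for every cut, and each generator of $N$ ends as an $x$-line in
$\{u=0\}$. If $\cut$ is closed off, then:
\begin{enumerate}
\item[(a)] $\Omega$ is a regular domain, and each of its components meets $U$;
\item[(b)] $\tau(q)\to\infty$ as $q$ tends to any point of $\scri$ above $\cut$;
\item[(c)] for $\ell<T_0$, the set $\{q\in\Ob:\tau(q)\le\ell\}\cup\cut$ is compact;
\item[(d)] every hypersurface spanning $\cut$ is a Cauchy surface of $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
A point of $N$ is joined to $\cut$ by a causal curve. The part of this curve in $M$
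lies in $\Ob\cap J^-(\cut)=N$, which is achronal, so it is a null geodesic. It ends
on $\cut$, and by \eqref{eq:U} it ends as an $x$-line.

(a) If $q\in\Omega\cap J^+(p)$ with $p\in N$, then a timelike curve from $I^-(p)$ to
$q$ must cross $N$. So $\Omega\cap J^+(N)=I^+(N)$. Since $N$ is an achronal
boundary, $I^-(N)\cup N\cup I^+(N)$ is a neighborhood of $N$. Hence
$J^+(N)\cup(M\setminus\Omega)$ is open in $M$. It is also closed, because
$N\cup\cut$ is compact. Thus $\Omega=I^+(N)$, and (R1) follows from the compactness
of $J^+(N\cup\cut)\cap J^-(q)$. For $p\in N$, the connected set $I^+(p)$ meets $U$,
since the generator from $p$ enters $U$.

(b) Let $z\in\scri$ lie above $\cut$. A short $\gt$-timelike curve ending at $z$
lies in $\Omega$ apart from its endpoint, and has infinite $g$-length. So $\tau$ is
unbounded on it. For each point $r\ne z$ of the curve, $I^+(r)$ is a neighborhood of
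$z$ in $\Mt$, and $\tau\ge\tau(r)$ there.

(c) Call the set $B$. It is closed in $\Mt$ by (b). Suppose that points $q_j\in B$
leave every compact set, and join them to $N$ by causal curves, which lie in $B$. A
limit curve starts in $N\cup\cut$, lies in $B$, and is future inextendible in $\Mt$.
It cannot remain in the compact set $N\cup\cut$. So it enters $\Omega$, and then it
never reaches $\cut$. This contradicts $\ell<T_0$.

(d) Let $\Sigma$ span $\cut$. If $p\in\Sigma\setminus\Ob$, then $I^+(p)$ is a
neighborhood of a point of $\cut$ and so meets $\Sigma$, which is impossible. By
\eqref{eq:notouch}, $\Sigma\subset\Omega$. The domain of dependence $D(\Sigma)$ in
$M$ is open. Its boundary is $H^+(\Sigma)\cup H^-(\Sigma)$, and these horizons are
ruled by past and future inextendible null geodesics respectively
\cite[Ch.\ 14]{ON}. By (R1), $H^+(\Sigma)$ is empty. The ruling from
$p\in H^-(\Sigma)$ stays in the compact set $J^+(p)\cap J^-(\Sigma\cup\cut)$, so it
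ends on $\scri$ at or below $\cut$. Hence $p\notin\Omega$. It follows that
$D(\Sigma)\cap\Omega$ is open and closed in $\Omega$. By (a) and \eqref{eq:U},
$\Sigma$ meets every component of $\Omega$, so $\Omega\subset D(\Sigma)$.
\end{proof}

\begin{prop}\label{prop:simple}
If $(M,g)$ is asymptotically simple, then every cut is closed off and has
$T_0=\infty$.
\end{prop}

\begin{proof}
The first claim is Penrose's focusing argument \cite{Pe2}. The area element of the
sections of $\{u=0\}$ behaves like $x^{1-n}$. So for small $x_1$, the generators of
$N$ have positive future expansion on the compact section $S=\{u=0,\ x=x_1\}$. As
null geodesics they are past complete, and the null energy condition holds by
continuity. Hence they reach focal points of $S$ within a bounded affine distance to
the past. Beyond these points they lie in $I^-(S)$, and so have left $N$. The part
of $N$ preceding $S$ is therefore compact, and so is $N\cup\cut$.

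Now let $\gamma$ be a future inextendible causal curve in $\Omega$. Put
$P=I^-(\gamma)$ and choose $p\in P\cap\Omega$. Within $M$, either $I^+(p)\subset P$
or $I^+(p)$ meets $\partial P$, which is ruled by future inextendible null
geodesics. In both cases $\overline P\cap\Omega$ contains a future inextendible null
geodesic. It ends on $\scri$, necessarily above $\cut$. By Lemma~\ref{lem:cut}(b),
$\tau$ is unbounded on $\overline P$, hence on $P$, and hence on $\gamma$.
\end{proof}

\subsection{Behavior at null infinity}

In this subsection $\cut$ is closed off, $c>n/T_0$, and $\Sigma$ is \emph{any}
spacelike Cauchy surface of $\Omega$ with $H=c$. By
Proposition~\ref{prop:barrier}(c), Lemma~\ref{lem:cut}(c) and \eqref{eq:closed}, the
set $\Sigma\cup\cut$ is compact. For small $x_0$ we thus have $0<u<u_0$ on
$\Sigma\cap U$. Put
\[
a=\frac{n^2}{2c^2}.
\]
The mean curvatures of a hypersurface with respect to $g$ and $\gt$ are related by
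\begin{equation}\label{eq:conf}
H=x\tilde H-n\,\tilde\nu(x).
\end{equation}

\begin{prop}\label{prop:C0}
On $\Sigma\cap U$ we have $u=ax+O(x^{3/2})$, and $\tau\to n/c$ as $x\to0$.
\end{prop}

\begin{proof}
The upper bound for $u$ comes from the distance barrier. Put $r=1/x$. By
\eqref{eq:G}, on a surface $y=\text{const}$,
\[
g=-2\big(1+O(r^{-1})\big)\,du\,dr+O(r)\,du^2 .
\]
For $u>0$ small and $r$ large, the straight segment in the $(u,r)$ plane from
$(0,r^{1/2})\in N$ to $(u,r)$ is timelike. Computing its length gives
\begin{equation}\label{eq:tau}
\tau^2\ge\frac{2u}{x}\,\big(1-Cx^{1/2}-Cu\big).
\end{equation}
Since $\tau^2\le2a$ on $\Sigma$, we obtain first $u=O(x)$ and then
$u\le ax+O(x^{3/2})$.

For the lower bound, consider the level sets of $\Phi=u-h(x)$, where $p=h'$ takes
values in $(0,a]$. They are spacelike for small $x$, because
\[
\omega^2:=-G(d\Phi,d\Phi)=p\,(2G^{ux}-pG^{xx})=2p\,(1+O(x)).
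\]
By \eqref{eq:G} and \eqref{eq:conf}, their mean curvature satisfies
\begin{align}
\omega H&=n(G^{ux}-pG^{xx})-x\,\Box_{\gt}\Phi+x\,G(d\Phi,d\log\omega)\notag\\
&=n+\frac{xp'}{2p}+O(x)\Big(1+\frac{x|p'|}{p}\Big).\label{eq:Hh}
\end{align}
The constants here do not depend on $h$, even when $p$ is small and the level sets
are nearly null. In terms of $m=(2p)^{-1/2}$, \eqref{eq:Hh} reads
$H=nm-xm'+O(x)(m+x|m'|)$. Take $h(0)=0$ and $m=c/n+Kx^{1/2}$ with $K\ge1$. Then
\[
H=c+(n-\tfrac12)Kx^{1/2}+O(x)(c+Kx^{1/2})>c
\]
for $0<x\le x_0$, with $x_0$ independent of $K$.

As $K\to\infty$ we have $h(x_0)\to0$. So we can fix $K$ such that $\Phi>0$ on the
compact set $\Sigma\cap U\cap\{x=x_0\}$. Also $\liminf\Phi\ge0$ as $x\to0$ on
$\Sigma$. If $\Phi$ were negative somewhere on $\Sigma\cap U$, it would have an
interior minimum. There $\Sigma$ would touch a level set of $\Phi$ from the future,
giving $c>c$. Hence $u\ge h(x)=ax+O(x^{3/2})$ on $\Sigma\cap U$. The statement about
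$\tau$ now follows from \eqref{eq:tau} and $\tau\le n/c$.
\end{proof}

The next proof follows the usual scheme for boundary regularity in conformally
compact problems; cf.\ \cite{Lin,ACF}.

\begin{prop}\label{prop:reg}
$\Sigma$ spans $\cut$ and has the properties in Theorem \ref{thm:main}(ii).
\end{prop}

\begin{proof}
For small $x$, the two parts of $\Omega\cap U$ outside the strip
$|u-ax|\le Cx^{3/2}$ lie on opposite sides of $\Sigma$, since one borders $N$ and
$\tau>n/c$ on the other. So each $u$-line with small $x$ meets $\Sigma$, and
$\Sigma$ spans $\cut$.

Fix $y_0\in Y$ and use the coordinates $(\bar u,\bar x,\bar y)=(u,x,y-y_0)/\e$. As
$\e\to0$, the metric $g$ converges smoothly on compact subsets of $\{\bar x>0\}$,
uniformly in $y_0$, to
\[
\bar x^{-2}\big(2\,d\bar u\,d\bar x+|d\bar y|^2\big).
\]
On such sets $\Sigma$ lies within $O(\e^{1/2})$ of the spacelike plane
$\bar u=a\bar x$. Let $\rho$ be the Euclidean distance of $(\bar x,\bar y)$ from
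$(1,0)$. For a small fixed $\delta>0$, the function
\[
\phi=a\bar x-\bar u+\delta(1-16\rho^2)
\]
has timelike gradient on a box over $\{\rho\le\frac12\}$. For small $\e$, the part
of $\Sigma$ in this box where $\phi\ge0$ is compact and lies over
$\{\rho\le\frac13\}$. Lemma~\ref{lem:grad}(a) and elliptic estimates then show that
$\Sigma$ converges smoothly to the plane near $\rho=0$. This plane has constant
curvature $-1/(2a)=-c^2/n^2$, which proves the claim about curvature. It also
follows that for small $x$, $\Sigma$ is a graph $u=w(x,y)$ with
\begin{equation}\label{eq:w}
Dw\to(a,0)\ \text{ as }x\to0,\qquad |D^jw|\le C_jx^{1-j}.
\end{equation}

By \eqref{eq:conf}, $w$ solves an equation
\begin{equation}\label{eq:E}
x\,\alpha^{ij}(x,y,w,Dw)D_{ij}w+B(x,y,w,Dw)=c ,
\end{equation}
with coefficients smooth up to $x=0$ and $\alpha^{ij}$ positive definite. At $x=0$
we have $B=n(2w_x-|w_y|^2)^{-1/2}$. By \eqref{eq:Hh}, $\alpha^{xx}=(2a)^{-3/2}$ when
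$x=0$ and $Dw=(a,0)$. Hence, for $k\ge2$, adding $a_k(y)x^k$ to a smooth function
$ax+O(x^2)$ changes the left side of \eqref{eq:E} by
\[
(2a)^{-3/2}\,k(k-1-n)\,a_kx^{k-1}+O(x^k).
\]
We can therefore choose $w_0=ax+\sum_{k=2}^na_k(y)x^k$ solving \eqref{eq:E} up to a
smooth error $O(x^n)$. The difference $\zeta=w-w_0$ is $O(x^{3/2})$ and satisfies a
linear equation
\[
\mathcal L\zeta:=x\,\alpha^{ij}D_{ij}\zeta+b^iD_i\zeta+b^0\zeta=O(x^n).
\]
By \eqref{eq:w}, the coefficients $\alpha^{ij},b^i,b^0$ are bounded, with
$\alpha^{xx}\to(2a)^{-3/2}$ and $b^x\to-n(2a)^{-3/2}$ as $x\to0$. So for
$\sigma=\frac54$ and $\sigma=n+\beta$, we have
$\mathcal Lx^\sigma\le-\kappa x^{\sigma-1}$ on some collar $0<x\le x_1$, with
$\kappa>0$.

Choose $K$ so large that $|\zeta|<Kx^{n+\beta}$ at $x=x_1$ and
$|\mathcal L\zeta|<\kappa Kx^{n+\beta-1}$ on the collar. For $\eta>0$ put
$\psi=Kx^{n+\beta}+\eta x^{5/4}$. The ratio $|\zeta|/\psi$ tends to $0$ as $x\to0$.
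If its supremum $\theta$ exceeded $1$, then one of the functions
$\pm\zeta-\theta\psi$ would have an interior maximum with value zero. There
$\pm\mathcal L\zeta\le\theta\mathcal L\psi$, contrary to the choice of $K$. Letting
$\eta\to0$ gives $|\zeta|\le Kx^{n+\beta}$.

Schauder estimates in the rescaled coordinates, together with \eqref{eq:w}, now give
$|D^j\zeta|\le C_jx^{n+\beta-j}$ for all $j$. Hence $w$ is $C^{n,\beta}$ up to
$x=0$, where its graph is spacelike. The metric of $\Sigma$ is $x^{-2}$ times a
Riemannian metric on the compact manifold $\Sigma\cup\cut$, so it is complete.
\end{proof}

\subsection{Uniqueness and foliation}

\begin{prop}\label{prop:compare}
For $i=1,2$, let $\cut_i$ be a closed off cut, and let $\Sigma_i$ be a spacelike
Cauchy surface of the corresponding domain $\Omega_i$ with constant mean curvature
$c_i>n/T_0(\Omega_i)$. If $\cut_1\subset J^-(\cut_2)$ and $c_1\ge c_2$, then
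$\Sigma_1\cap I^+(\Sigma_2)=\emptyset$.
\end{prop}

\begin{proof}
We first show that $\rho=d(\Sigma_2,\cdot)$ tends to zero at infinity on $\Sigma_1$.
Let $q_j\in\Sigma_1$ approach $\cut_1$, with $\rho(q_j)=d(p_j,q_j)>0$ and
$p_j\in\Sigma_2$. The limit points of $p_j$ in the compact set $\Sigma_2\cup\cut_2$
lie in $J^-(\cut_2)$, hence in $\cut_2$. So $\tau_2(p_j)\to n/c_2$ by
Proposition~\ref{prop:C0}. Since $\Omega_2\subset\Omega_1$, we have
$\tau_2\le\tau_1$. Therefore
\[
\rho(q_j)\le\tau_2(q_j)-\tau_2(p_j)\le\frac n{c_1}-\tau_2(p_j)
\longrightarrow\frac n{c_1}-\frac n{c_2}\le0 .
\]
If $\rho$ were positive somewhere on $\Sigma_1$, it would thus attain a positive
maximum there. Proposition~\ref{prop:barrier}(b) would then give $c_1<c_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:simple} and Lemma~\ref{lem:cut}(a), $\Omega$ is a regular
domain with $T_0=\infty$. Theorem~\ref{thm:domain} gives a Cauchy surface $\Sigma$
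of $\Omega$ with $H=c$. By Proposition~\ref{prop:reg}, it spans $\cut$ and satisfies
(ii). Any other hypersurface with $H=c$ spanning $\cut$ is also a Cauchy surface of
$\Omega$, by Lemma~\ref{lem:cut}(d). By Proposition~\ref{prop:compare}, neither
meets the timelike future of the other, so they coincide. This proves (i) and (ii).

For (iii), let $\Omega_s$ and $\tau_s$ correspond to $\cut_s$. Since $Y$ is
connected, so are $\Omega_s$ and $\Sigma_s$, by Lemma~\ref{lem:cut}(a). If $s<s'$,
then $\Sigma_s$ misses $I^+(\Sigma_{s'})$ by Proposition~\ref{prop:compare}. If the
two had a common point, the strong maximum principle would make them equal. They
span different cuts, so they are disjoint.

Next we show that $\Sigma_s$ depends continuously on $s$. Let $s_k\to s$. A point of
$M\setminus\overline{\Omega_s}$ lies in $I^-(\cut_s)$, so it has a neighborhood
missing $\Omega_{s_k}$ for large $k$. A point of $\Omega_s$ lies in $\Omega_{s_k}$
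for large $k$, because the causal relation is closed. Applying this to the initial
point of a long timelike curve, we see that $\tau_s(q)>n/c$ implies
$\tau_{s_k}(q)>n/c$ for large $k$. Thus the $\Sigma_{s_k}$ satisfy the hypotheses of
Proposition~\ref{prop:limit}, with $\Omega=\Omega_s$ and $\Omega_*=\Omega_{s-1}$. By
uniqueness, $\Sigma_{s_k}\to\Sigma_s$.

Now fix $q\in M$. By this continuity and (R1), the disjoint sets
\[
\{s:q\in I^+(\Sigma_s)\}\quad\text{and}\quad\{s:q\notin J^+(\Sigma_s)\}
\]
are open. The second contains all large $s$, since a null geodesic from $q$ reaches
$\scri$. For the first, choose $p$ with $d(p,q)>n/c$. As $J^+(p)\cap J^-(\cut_0)$ is
compact, $p\in\Omega_s$ for very negative $s$. Then $\tau_s(q)>n/c$, so
$q\in I^+(\Sigma_s)$. Both sets being nonempty, some $s$ belongs to neither, and for
this $s$ we have $q\in\Sigma_s$.

Each point $q$ therefore lies on exactly one hypersurface $\Sigma_{s(q)}$. These
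hypersurfaces are acausal and ordered, so $s(\cdot)$ increases strictly along future
causal curves. It is continuous because $\{s>\sigma\}=I^+(\Sigma_\sigma)$ is open
and $\{s\ge\sigma\}=J^+(\Sigma_\sigma)$ is closed in $M$.
\end{proof}

\section{The case of black holes}\label{sec:bh}

For parts (i) and (ii), asymptotic simplicity entered only through
Proposition~\ref{prop:simple}. If it is dropped, singularities may form to the
future of $N$ and $T_0$ may be finite. It is, however, always positive.

\begin{thm}\label{thm:bh}
Let $(M,g)$ obey the strong energy condition and have a future completion, and let
$\cut$ be a closed off cut. Then $T_0>0$. For every $c>n/T_0$, the cut $\cut$ is
spanned by exactly one hypersurface of constant mean curvature $c$, and this
hypersurface has the properties in Theorem \ref{thm:main}(ii).
\end{thm}

\begin{proof}
Let $\cK$ be a compact neighborhood of $N\cup\cut$ in $\Mt$. By compactness and
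Lemma~\ref{lem:cut}(b), $\tau$ has a positive lower bound $\ell$ on the part of the
frontier of $\cK$ lying in $\Omega$. Take a future inextendible causal curve in
$\Omega$ and prolong it to the past until it reaches $N$. If it ends on $\scri$, it
does so above $\cut$, and $\tau$ is unbounded on it. Otherwise it leaves $\cK$, by
strong causality, and $\tau$ reaches $\ell$ on it. Hence $T_0\ge\ell$. The first
paragraph of the proof of Theorem~\ref{thm:main} now applies for every $c>n/T_0$.
\end{proof}

\rem The threshold $n/T_0$ is the counterpart of the condition on the future
existence time in \cite[\S3]{GL}. Since $Y$ need not be connected in
Theorem~\ref{thm:bh}, several ends are allowed. For instance, in the two-ended
globally hyperbolic subextremal Kerr spacetime, a pair of the outgoing light cones
of \cite{PI} which cross in the white hole region determines a closed off cut. The
resulting CMC hypersurfaces run from one null infinity to the other.

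\rem Some matters are left open. We have not shown that the time function in
Theorem~\ref{thm:main}(iii) is smooth, and we make no claim for $c\le n/T_0$. The
smoothness of $\scri$ was used for uniqueness and regularity, whereas
Theorem~\ref{thm:domain} needs no conformal boundary. Finally, the factor
$k(k-1-n)$ in the proof of Proposition~\ref{prop:reg} vanishes at $k=n+1$, so one
should expect a term $x^{n+1}\log x$ to obstruct further regularity in general.

\end{document}
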